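\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{setspace}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{prg}[lma]{}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\her}{her}

\begin{document}
\onehalfspacing

\title[A short proof that $\Cu$ and $\K_1$ do not determine $\Cu_1$]{A short proof that the Cuntz semigroup and $\K_1$ do not determine the unitary Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantier constructed two non-simple unital AH-algebras of stable rank one with the same Cuntz semigroup and the same $\K_1$-group, but with different unitary Cuntz semigroups. We give a short, elementary proof of this theorem. Each of our two algebras is a direct sum of two Goodearl algebras, built on the interval, the circle or the figure eight. A count of ranks of matrices replaces the approximate intertwining of Cuntz semigroups in the original argument.
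\end{abstract}
\maketitle

\section{Introduction}
An invariant that is meant to classify non-simple $C^*$-algebras has to keep track of their ideals. In Elliott's classification of A$\T$-algebras of real rank zero \cite{E93}, this is done by the order on $\K_*=\K_0\oplus\K_1$, which records the $\K_1$-groups of the ideals. When projections are scarce, the Cuntz semigroup $\Cu$ of \cite{CEI08} is a natural substitute for $\K_0$. Robert \cite{R12} used it to classify unital inductive limits of one-dimensional NCCW complexes with trivial $\K_1$-groups. With a view to removing the last hypothesis, Cantier \cite{C21} defined the unitary Cuntz semigroup $\Cu_1$ of a $C^*$-algebra of stable rank one.

In \cite{C23}, Cantier proved that $\Cu_1$ is a strictly finer invariant than the pair $(\Cu,\K_1)$. His two algebras are limits of triangular systems of Evans--Kishimoto folding interval algebras, and each has infinitely many simple ideals. The hard step is to show that their Cuntz semigroups are isomorphic. It uses the uniform bases, the semi-metrics on $\Cu$-morphisms and the approximate intertwining theorem of \cite{C22}, together with an estimate of the distance between the two systems.

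This paper proves the same theorem without those tools. We keep Cantier's idea of distributing one $\K_1$-group over simple ideals in two different ways, and we carry it out with
\[
A=G(\T)\oplus G(\T),\qquad B=G([0,1])\oplus G(\T\vee\T).
\]
Here $G(X)$ is the simple limit of the maps $f\mapsto f\oplus f(x_n)$ between matrix algebras over $C(X)$, a construction due to Goodearl \cite{G92}. The four summands have the same Cuntz semigroup, and their $\K_1$-groups are $\Z,\Z$ and $0,\Z^2$. So only $B$ has a non-zero ideal with trivial $\K_1$-group, and $\Cu_1$ detects this.

The properties of the summands are not new. In particular, their Cuntz semigroups can be obtained from Goodearl's criterion for real rank zero \cite{G92} and the description of the Cuntz semigroup in real rank zero by Perera \cite{P97} and Antoine, Bosa and Perera \cite{ABP11}. Also close to our examples is the theorem of An and Liu \cite{AL23} that $\Cu_1$ and the ordered group $\K_*$ determine each other for unital separable $C^*$-algebras of real rank zero and stable rank one. We need none of these results. The only comparison argument we require is Lemma~\ref{lma:key}, which exploits, as Goodearl does, the high multiplicity of the point evaluations.

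\medskip
\textbf{Organization of the paper.} Section 2 fixes notation and lists the standard facts that we use. Section 3 proves the theorem below. It is the main theorem of \cite{C23}, together with the agreement of the $\K_0$-groups that is also shown there. Section 4 contains two remarks on the examples.

\begin{thm*}
There are separable, unital, non-simple AH-algebras $A$ and $B$ of stable rank one, each an inductive limit of one-dimensional NCCW complexes, such that
\[
\Cu(A)\simeq\Cu(B),\qquad \K_0(A)\simeq\K_0(B),\qquad \K_1(A)\simeq\K_1(B),
\]
while $\Cu_1(A)\not\simeq\Cu_1(B)$. In particular, $A\not\simeq B$.
\end{thm*}

\section{Preliminaries}
Ideals are closed and two-sided. Isomorphisms of (unitary) Cuntz semigroups are isomorphisms of ordered monoids. Such maps automatically preserve suprema and compact containment.

\subsection{The two semigroups}

\begin{prg}\textbf{(The Cuntz semigroup.)}\label{prg:cu}
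Let $C$ be a $C^*$-algebra. For $a,b\in(C\otimes\mathcal K)_+$, write $a\lesssim b$ if $a$ is a limit of elements $zbz^*$. The classes $[a]$ for the associated equivalence relation form the ordered monoid $\Cu(C)$, with $[a]+[b]=[a\oplus b]$. If $a\leq b$ then $a\lesssim b$, and positive scalar matrices are compared by their ranks. Clearly $\Cu(C\oplus C')\simeq\Cu(C)\times\Cu(C')$. We also use the following basic facts, valid for every $C$. (See \cite[Section 2]{R92} and \cite{CEI08}.)

(a) If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\lesssim b$. Moreover, $[a]=\sup_{\varepsilon>0}[(a-\varepsilon)_+]$.

(b) Increasing sequences in $\Cu(C)$ have suprema, and $\sup_i(s_i+t_i)=\sup_i s_i+\sup_i t_i$ for any two of them.

(c) The class of a projection $p$ is \emph{compact}: if $(s_i)_i$ is increasing and $[p]\leq\sup_i s_i$, then $[p]\leq s_i$ for some $i$.
\end{prg}

\begin{prg}\textbf{(The unitary Cuntz semigroup.)}\label{prg:cu1}
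Let $C$ be separable and of stable rank one. The elements of $\Cu_1(C)$ are classes of pairs $(a,u)$, where $a\in(C\otimes\mathcal K)_+$ and $u$ is a unitary in the unitization of the hereditary subalgebra $\her(a)$. For $s=[a]$, let $I_s$ be the ideal of $C$ such that $a$ generates the ideal $I_s\otimes\mathcal K$. After the identification $\K_1(\her(a))\simeq\K_1(I_s)$, the definition takes the following form \cite[\S4.1]{C21}:
\[
\Cu_1(C)=\{(s,g)\mid s\in\Cu(C),\ g\in\K_1(I_s)\},
\]
\[
\left\{\begin{array}{l}
(s,g)+(t,h)=(s+t,\ \delta_{s,s+t}(g)+\delta_{t,s+t}(h)),\\
(s,g)\leq(t,h)\ \text{ if and only if }\ s\leq t\text{ and }\delta_{s,t}(g)=h.
\end{array}\right.
\]
Here, for $s\leq t$, the map $\delta_{s,t}\colon\K_1(I_s)\to\K_1(I_t)$ is induced by the inclusion $I_s\subseteq I_t$. In particular, $(s,g)\geq0$ if and only if $g=0$.
\end{prg}

\subsection{Three graphs}\label{sec:graphs}
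From now on, $X$ denotes the interval $[0,1]$, the circle $\T$ or the figure eight $\T\vee\T$. The group $\K_1(C(X))$ is $0$, $\Z$ or $\Z^2$ respectively. Indeed, the interval is contractible, while $C(\T)$ and $C(\T\vee\T)$ are the unitizations of $C_0(\mathbb R)$ and $C_0(\mathbb R)\oplus C_0(\mathbb R)$.

Complex vector bundles over $X$ are trivial, because this holds over an interval and the unitary groups $U(N)$ are path connected. Thus every projection in $C(X,M_N)$ is Murray--von Neumann equivalent to a constant one.

A \emph{one-dimensional NCCW complex} is an algebra of the form
\[
\{(f,a)\in C([0,1],F)\oplus E\mid f(0)=\alpha_0(a),\ f(1)=\alpha_1(a)\},
\]
where $\alpha_0,\alpha_1\colon E\to F$ are $^*$-homomorphisms between finite-dimensional $C^*$-algebras. This class is closed under finite direct sums and contains $C(X,M_N)$. For the interval, take the two coordinate maps $M_N\oplus M_N\to M_N$. For a wedge of $r$ circles, take both maps to be the diagonal embedding $M_N\to M_N^{\oplus r}$.

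\section{Proof of the main theorem}
We first construct $A$ and $B$ and read off their ideals and their $\K$-theory. We then describe $\Cu(G(X))$ in terms that do not involve $X$. Finally, we give a property of ordered monoids that holds for $\Cu_1(B)$ and fails for $\Cu_1(A)$.

\subsection{Construction of the algebras}
Fix a sequence $(x_n)_{n\geq0}$ in $X$ all of whose tails are dense. Put $D_n:=C(X,M_{2^n})$ and
\[
\phi_n\colon D_n\longrightarrow D_{n+1},\qquad
\phi_n(f):=\begin{pmatrix}f&0\\0&f(x_n)\end{pmatrix}.
\]
Let $G(X)$ be the inductive limit. The maps $\phi_n$ are unital and injective, so we regard the $D_n$ as subalgebras of $G(X)$. We define
\[
\left\{\begin{array}{l}
A:=G(\T)\oplus G(\T),\\
B:=G([0,1])\oplus G(\T\vee\T).
\end{array}\right.
\]

Let $f\in M_k(D_n)$ and $m>n$. Up to conjugation by a permutation matrix, the image of $f$ in $M_k(D_m)$ is
\begin{equation}\label{eq:image}
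f\oplus c_m,\qquad\text{where }\ c_m:=\bigoplus_{j=n}^{m-1}f(x_j)^{\oplus 2^{m-1-j}}\ \text{ is constant.}
\end{equation}
This follows by induction, since the next map sends $f\oplus c_m$ to $f\oplus c_m\oplus f(x_m)\oplus c_m$.

\begin{prop}\label{prop:basic}
The algebras $A$ and $B$ are separable unital AH-algebras of stable rank one, and they are inductive limits of one-dimensional NCCW complexes.
\end{prop}

\begin{proof}
Each is the limit of a sequence of algebras $C(X,M_{2^n})\oplus C(Y,M_{2^n})$ with unital connecting maps, where $X$ and $Y$ are among our three graphs. These algebras are separable and homogeneous, and they are one-dimensional NCCW complexes by \S\ref{sec:graphs}. Finally, $C(X)$ has stable rank one because $\dim X=1$, and this property passes to matrix algebras, finite direct sums and inductive limits \cite{Ri83}.
\end{proof}

\subsection{Computation of invariants}

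\begin{prop}\label{prop:K}
The algebra $G(X)$ is simple, with $\K_0(G(X))\simeq\Z[\frac12]$ and $\K_1(G(X))\simeq\K_1(C(X))$. Consequently, the non-zero proper ideals of $A$, and of $B$, are exactly the two summands, and
\[
\K_0(A)\simeq\Z[\tfrac12]^2\simeq\K_0(B),\qquad \K_1(A)\simeq\Z^2\simeq\K_1(B).
\]
\end{prop}

\begin{proof}
A non-zero ideal $I$ of $G(X)$ contains a non-zero element $f$ of some $D_n$. Choose $j\geq n$ with $f(x_j)\neq0$. By \eqref{eq:image}, the image of $f$ in $D_{j+1}$ vanishes at no point of $X$, so it lies in no proper ideal of $D_{j+1}$. Hence $1\in I$.

The rank identifies $\K_0(D_n)$ with $\Z$, and $\phi_n$ doubles the rank of a projection. This gives $\K_0$. Next, $\phi_n$ is the orthogonal sum of the corner embedding, which induces an isomorphism on $\K_1$, and a map that factors through $M_{2^n}$, which induces zero. So every $\K_1(\phi_n)$ is an isomorphism.
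\end{proof}

We turn to the Cuntz semigroup. Let $\N[\frac12]$ be the monoid of non-negative dyadic rationals, and define
\[
\iota_X\colon\N[\tfrac12]\longrightarrow\Cu(G(X)),\qquad \iota_X(r/2^n):=[c],
\]
where $c$ is any constant positive element of rank $r$ in some $M_k(D_n)=C(X,M_{k2^n})$. This is well defined, because positive matrices of equal rank are Cuntz equivalent and $\phi_n$ doubles the rank of a constant. The map $\iota_X$ is additive. Its values are compact, as $c$ can be taken to be a projection. Moreover,
\begin{equation}\label{eq:order}
\iota_X(s)\leq\iota_X(t)\quad\text{if and only if}\quad s\leq t.
\end{equation}
The backward implication is clear. For the other one, represent $\iota_X(s)$ and $\iota_X(t)$ by constant projections $p\lesssim q$. For large $k$ and $m$ we have $p,q\in M_k(D_m)$, and there is $z\in M_k(D_m)$ with $\|p-zqz^*\|<1$. Evaluating at any point of $X$ gives $2^ms=\rank p\leq\rank q=2^mt$.

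\begin{lma}\label{lma:key}
Let $f\in M_k(D_n)_+$ and $\varepsilon>0$. There is $t\in\N[\frac12]$ such that
\[
[(f-\varepsilon)_+]\leq\iota_X(t)\leq[f]\quad\text{in }\Cu(G(X)).
\]
\end{lma}

\begin{proof}
View $f$ as a function $X\to M_N$, where $N=k2^n$. Let $U$ be the open set of points $x$ such that $f(x)$ has an eigenvalue in $(0,\varepsilon)$.

If $U$ is empty, then the spectrum of $f$ misses $(0,\varepsilon)$, so $f$ is Cuntz equivalent to a projection in $C(X,M_N)$. That projection is equivalent to a constant one, so $[f]$ is itself a value of $\iota_X$.

Otherwise, choose $j\geq n$ with $x_j\in U$, and then $m>j$ with $2^{m-1-j}\geq N$. The matrix $c:=c_m$ in \eqref{eq:image} contains at least $N$ copies of $f(x_j)$. It therefore has at least $N$ eigenvalues in $(0,\varepsilon)$, counted with multiplicity, and so
\[
N+\rank\,(c-\varepsilon)_+\leq\rank c.
\]
Hence, in $M_k(D_m)$,
\[
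((f\oplus c)-\varepsilon)_+\ \lesssim\ 1_N\oplus(c-\varepsilon)_+\ \lesssim\ 0_N\oplus c\ \lesssim\ f\oplus c,
\]
where the middle step compares two constant matrices. Take $t:=2^{-m}\rank c$.
\end{proof}

\begin{cor}\label{cor:cu}
Up to isomorphism, $\Cu(G(X))$ does not depend on $X$. Hence $\Cu(A)\simeq\Cu(B)$.
\end{cor}

\begin{proof}
Let $a\in(G(X)\otimes\mathcal K)_+$ and $\varepsilon>0$. Choose a positive element $b$ of some $M_k(D_n)$ with $\|a-b\|<\varepsilon$. Then $\|a-(b-2\varepsilon)_+\|<3\varepsilon$. By \ref{prg:cu}(a) and Lemma~\ref{lma:key}, applied to $f=(b-\varepsilon)_+$, there is $t\in\N[\frac12]$ with
\[
[(a-3\varepsilon)_+]\leq[(b-2\varepsilon)_+]\leq\iota_X(t)\leq[(b-\varepsilon)_+]\leq[a].
\]
Choose such a number $t_i$ for each $\varepsilon=1/i$, and replace $t_i$ by $\max(t_1,\dots,t_i)$. By \ref{prg:cu}(a) we get $[a]=\sup_i\iota_X(t_i)$. So every element of $\Cu(G(X))$ arises from an increasing sequence in $\N[\frac12]$.

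For two such sequences, compactness and \eqref{eq:order} show that
\[
\sup_i\iota_X(s_i)\leq\sup_j\iota_X(t_j)\quad\text{if and only if}\quad\text{for every $i$ there is $j$ with $s_i\leq t_j$.}
\]
The condition on the right does not involve $X$. Thus, if $Y$ is another of the three graphs, $\sup_i\iota_X(t_i)\mapsto\sup_i\iota_Y(t_i)$ is a well-defined order isomorphism $\Cu(G(X))\to\Cu(G(Y))$. It is additive by \ref{prg:cu}(b).
\end{proof}

\begin{thm}\label{thm:cu1}
The ordered monoids $\Cu_1(A)$ and $\Cu_1(B)$ are not isomorphic.
\end{thm}

\begin{proof}
Consider the following property of an ordered monoid.
\begin{equation}\tag{$*$}
\text{There is $e\neq0$ such that $x\geq0$ whenever $x+y=2e$.}
\end{equation}

The monoid $\Cu_1(B)$ satisfies $(*)$. Take $e:=(s,0)$, where $s$ is the class of the unit of the summand $G([0,1])$. If $(t,g)+y=2e$, then $t\leq2s$, so $I_t\subseteq G([0,1])$. By Proposition~\ref{prop:K}, this summand is simple with trivial $\K_1$-group. Hence $\K_1(I_t)=0$, so $g=0$ and $(t,g)\geq0$.

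The monoid $\Cu_1(A)$ does not satisfy $(*)$. Let $e=(s,g)\neq0$. Then $s\neq0$, so $I_s$ is $A$ or one of its two summands. By Proposition~\ref{prop:K}, there is a non-zero $h\in\K_1(I_s)$. Now $(s,h)+(s,2g-h)=2e$, but $(s,h)\not\geq0$.
\end{proof}

Propositions \ref{prop:basic} and \ref{prop:K}, Corollary~\ref{cor:cu} and Theorem~\ref{thm:cu1} together prove the main theorem.

\section{Further Remarks}

\emph{Remark 1.} Each of $A$ and $B$ has exactly two primitive ideals, and no example can have fewer. Indeed, $\Cu(C)$ determines whether $C$ is simple. If $C$ is simple, then \ref{prg:cu1} identifies $\Cu_1(C)$ with $\{0\}\sqcup\big((\Cu(C)\setminus\{0\})\times\K_1(C)\big)$, whose sum and order depend only on $\Cu(C)$ and $\K_1(C)$.

\emph{Remark 2.} The proof of Corollary~\ref{cor:cu} shows that every element of $\Cu(A)$ and of $\Cu(B)$ is the supremum of an increasing sequence of compact elements. In stable rank one this is equivalent to real rank zero \cite{CEI08}. So $A$ and $B$ have real rank zero. In view of \cite{AL23}, the difference between them is of the kind recorded by Elliott's order on $\K_*$.

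\end{document}
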